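\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\FX}{\F\langle X\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dep}{dep}

\title{Black-Box Identity Testing for +-Regular\\
Noncommutative Circuits of Any Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The degree of a noncommutative arithmetic circuit can be exponential
in its size, and no efficient identity test is known for such circuits
in general. Arvind, Joglekar, Mukhopadhyay and Raja gave a white-box
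test for the subclass of $+$-regular circuits and asked for a
black-box test. Polynomial-time black-box tests were so far known only
for constant depth. We remove the restriction on the depth.
\begin{enumerate}
\item A nonzero polynomial computed by a $+$-regular circuit of size
  $s$ is not an identity for matrices of dimension $s^{O(1)}$, over
  any sufficiently large field. The exponent is an absolute
  constant. This gives a randomized polynomial-time \emph{black-box}
  identity test for all $+$-regular circuits.
\item The same holds for circuits with a unique parse tree, again with
  no bound on the depth or the degree.
\end{enumerate}
The proof follows the ranks of matrices of derivatives over the
division algebra of generic matrices as the dimension grows. It
reduces both results to a counting theorem for sequences of strings,
which we prove by a compression argument.
\end{abstract}

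\section{Introduction}

Let $\F$ be a field and let $X=\{x_1,\ldots,x_n\}$ be noncommuting
variables. The free algebra $\FX$ consists of the $\F$-linear
combinations of words over $X$. Computation in this algebra has been
studied extensively since the work of Nisan \cite{N91}, and the
standard model is the following.

\begin{definition}
A \emph{noncommutative arithmetic circuit} is a directed acyclic graph
whose nodes are called gates and which has one sink, the output. Each
source is labeled by a variable. Every other gate is either a $+$
gate, of any fan-in, or a $\times$ gate with a left and a right
input. Wires may carry scalars from $\F$. Each gate computes an element
of $\FX$ in the natural way. The \emph{size} is the number of gates.
\end{definition}

The identity testing problem asks whether the polynomial $f$ at the
output is zero. A \emph{white-box} algorithm is given the circuit. A
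\emph{black-box} algorithm is given only a bound on its size, and may
evaluate $f$ on square matrices over $\F$ or an extension field.
Black-box testing therefore depends on how large the matrices must be
for a nonzero $f$ to take a nonzero value. The classical answer is in
terms of the degree.

\begin{theorem}[Amitsur--Levitzki \cite{AL}]
The least degree of a nonzero polynomial that vanishes on all of
$\Mat_N(\F)$ is $2N$.
\end{theorem}

Bogdanov and Wee \cite{BW05} deduced a randomized black-box test whose
running time is polynomial in the degree. A circuit of size $s$ may
have degree $2^{\Omega(s)}$, so in general this test takes exponential
time. Arvind, Mukhopadhyay and Raja \cite{AMR16} showed that dimension
logarithmic in the number of monomials is enough, but that number may
be doubly exponential in $s$. The deterministic tests for formulas and
branching programs \cite{RS05,OAI26,Lu26} concern models whose degree
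is at most their size.

Arvind, Joglekar, Mukhopadhyay and Raja \cite{AJMR} introduced
\emph{$+$-regular} circuits, which can have both exponential degree
and doubly exponentially many monomials. They gave a deterministic
polynomial-time white-box test for this class. In the black-box setting
they handled circuits with two layers of $+$ gates, and left the
general case as an open problem. Bharadwaj and Raja \cite{BR24} then
showed that dimension $s^{O(\Delta^2)}$ suffices for $+$-regular
circuits of depth $\Delta$, where consecutive $\times$ gates count as
one level. The strongest earlier result we know is due to Lakhani and
Saxena \cite{LS26}. They obtain dimension $O(\log^{\Delta}S)$ for
homogeneous circuits of constant depth $\Delta-1$ and size $S$. Their
model simulates a $+$-regular circuit of size $s$ in size exponential
in $s$, which gives dimension $s^{O(\Delta)}$.

Both bounds are polynomial only when the depth is constant, whereas
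the depth of a $+$-regular circuit can be linear in its size. In this
paper we prove a polynomial bound for every depth, and so answer the
question of \cite{AJMR}.

\section{Main Results}

A homogeneous circuit is $+$-regular if its $+$ gates form layers, the
gates of a layer have equal degree, and every path from an input to
the output meets each layer once. The formal definition is in
Section~\ref{sec:test}. By \emph{generic} matrices we mean matrices
whose entries are distinct commuting indeterminates.

\begin{theorem}\label{thm:regular}
There is an absolute constant $c$ with the following property. Let
$\F$ be any field, and let $f\in\FX$ be a nonzero polynomial computed
by a $+$-regular circuit of size $s\ge2$. Then $f$ does not vanish on
generic $N\times N$ matrices for any $N\ge s^c$. In particular, if
$|\F|>\deg f$, then $f$ is not an identity for $\Mat_N(\F)$.
\end{theorem}

Our proof does not need the layers to be uniform. It also covers the
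\emph{unique parse tree} (UPT) circuits of Lagarde, Malod and Perifel
\cite{LMP}. Saptharishi and Tengse \cite{ST17} give quasipolynomial
hitting sets for UPT circuits of polynomial degree. Here the degree is
unrestricted.

\begin{theorem}\label{thm:upt}
The conclusion of Theorem~\ref{thm:regular} also holds for every
nonzero polynomial computed by a UPT circuit of size $s\ge2$.
\end{theorem}

\begin{corollary}\label{cor:pit}
There is a randomized $\poly(s,n)$ time black-box identity test for
$+$-regular circuits and for UPT circuits of size $s$. It makes one
query and has one-sided error at most $1/2$.
\end{corollary}

The constant $c$ given by the proof is very large, and we have not
tried to reduce it. Unlike the white-box test of \cite{AJMR}, our test
is randomized. We do not settle the problem for general circuits, nor
do we cover the non-regular constant-depth circuits of \cite{LS26}.

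\subsection*{Outline of the proofs}

There is an algebraic part and a combinatorial part.

\subsection*{From an identity to a long sequence of strings}

Suppose $f\ne0$ vanishes on $M\times M$ matrices. For $N\le M$, let
$p(N)$ be the least order of a left derivative of $f$ that does not
vanish on $N\times N$ matrices. These numbers are all distinct, so it
suffices to bound how many of them there can be.

The polynomials in a layer have a matrix of derivatives of each order
$p$. We take its rank over the division algebra of generic $N\times N$
matrices, and call $p$ a \emph{jump} if the rank increases there. A
layer has at most $s$ jumps, and once $N\ge s$, each moves in only one
direction as $N$ grows. Moreover, a jump of one layer is always located
at a jump of the layer below. Now write $p(N)$ as a string with one
digit for each layer. For every $k$, the lowest $k$ digits describe a
jump of layer $k$, and so they follow one of a few monotone sequences.

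\subsection*{Counting the strings}

We show that there are only polynomially many strings in such a
sequence (Theorem~\ref{thm:count}). Cutting the set of digits in half
loses a polynomial factor, and repeating this gives a quasipolynomial
bound. This is essentially the recursion that Belov and Kharitonov
\cite{BK12} use for Shirshov's height theorem. To avoid paying at each
cut, we follow one typical string through a nested sequence of
intervals of digits. We show that large losses along the way can be
converted into savings in a description of that string. All the savings
use the \emph{same} $O(\log s)$ bits of side information. A typical
string cannot be compressed, so the total loss is $O(\log s)$ bits.

\section{Preliminaries}\label{sec:prelim}

Whether a polynomial vanishes on generic matrices is unchanged if we
extend the field or add unused variables. So we assume in the proofs
that $\F$ is infinite and $n\ge2$. Let $\Xi_1,\ldots,\Xi_n$ be generic
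$N\times N$ matrices, and let $\mathbb K_N$ be the field of rational
functions in their entries. Put
\[
I_N=\{g\in\FX : g(\Xi_1,\ldots,\Xi_n)=0\}.
\]
Then $I_{N+1}\subseteq I_N$. We use the following classical fact.

\begin{theorem}[Amitsur \cite{Ami55}; see {\cite[Section 3.2]{Row80}}]
\label{thm:amitsur}
The $\F$-algebra generated by $\Xi_1,\ldots,\Xi_n$ is contained in a
division subring $D_N$ of $\Mat_N(\mathbb K_N)$.
\end{theorem}

A matrix $A$ over $\FX$ evaluates to a matrix over $D_N$. We write
$\rank_N(A)$ for the dimension of its left row space over $D_N$. The
next proposition uses the rounding idea behind the regularity lemma for
noncommutative rank \cite{IQS17,DM17}.

\begin{proposition}\label{prop:monotone}
If $A$ has at most $m$ columns and $N\ge m$, then
$\rank_N(A)\le\rank_{N+1}(A)$.
\end{proposition}

\begin{proof}
Let $\rho_N=\rank_N(A)$. Gaussian elimination over $D_N$ shows that the
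block matrix $A(\Xi)$ has rank $N\rho_N$ over $\mathbb K_N$. Generic
matrices of dimension $N+1$ specialize to $\Xi_j\oplus0$, so
$(N+1)\rho_{N+1}\ge N\rho_N$. Since $\rho_N\le N$, this gives
$\rho_{N+1}>\rho_N-1$.
\end{proof}

For a word $u$, the \emph{left derivative} $\partial_u$ is the linear
map that sends each word $uv$ to $v$, and sends words not beginning
with $u$ to $0$. If $g$ has no constant term, then
$g=\sum_{x\in X}x\,\partial_xg$. The following observation is standard.

\begin{proposition}\label{prop:derivative}
If $g\in I_{N+1}$ has no constant term, then $\partial_xg\in I_N$ for
every $x\in X$.
\end{proposition}

\begin{proof}
Substitute
$x_j\mapsto\left(\begin{smallmatrix}\Xi_j&0\\e_j&0\end{smallmatrix}\right)$,
where the $e_j$ are arbitrary row vectors. The lower left block of the
value of $g$ is $\sum_je_j\,(\partial_{x_j}g)(\Xi)$. It is zero for all
choices of the $e_j$.
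\end{proof}

All logarithms are to base $2$, and $[d]=\{1,\ldots,d\}$.

\section{A black-box PIT for $+$-regular circuits}\label{sec:test}

A variable has syntactic degree $1$, and syntactic degrees add at
$\times$ gates. A circuit is \emph{homogeneous} if the inputs of each
$+$ gate have a common syntactic degree, which is then the syntactic
degree of that gate.

\begin{definition}[\cite{AJMR}]
A homogeneous circuit is \emph{$+$-regular} if its output is a $+$ gate
and its $+$ gates can be partitioned into layers so that
\begin{itemize}
\item the gates of each layer have the same syntactic degree, and
\item each path from an input to the output contains exactly one gate
  of each layer.
\end{itemize}
\end{definition}

\begin{definition}[\cite{LMP}]
A \emph{parse tree} at a gate is obtained by unfolding the circuit
below that gate into a tree and keeping one input of each $+$ gate. Its
\emph{shape} is the unlabeled ordered binary tree formed by its
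$\times$ gates and leaves. A circuit is \emph{UPT} if all parse trees
at the output have the same shape.
\end{definition}

We treat both classes through one notion.

\begin{definition}
A \emph{product system} of length $d$ and width $m$ is a sequence of
subspaces $V_0,\ldots,V_d$ of $\FX$ of the following form. The space
$V_0$ is spanned by the variables. For each $i\in[d]$ there are
$k_i\ge1$ indices $\tau_i(1),\ldots,\tau_i(k_i)$, all smaller than $i$,
such that $V_i$ is spanned by at most $m$ products
\[
L_1L_2\cdots L_{k_i},\qquad L_j\in V_{\tau_i(j)}.
\]
\end{definition}

There is no bound on $k_i$. The elements of $V_i$ are homogeneous of
degree $\ell_i$, where $\ell_0=1$ and $\ell_i=\sum_j\ell_{\tau_i(j)}$.

\begin{lemma}\label{lem:system}
If $f$ has a $+$-regular or UPT circuit of size $s$, then there is a
product system of length $d\le s$ and width at most $s$ with
$V_d=\F f$.
\end{lemma}

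\begin{proof}
For a $+$-regular circuit, let $\ell_0=1$ and let
$\ell_1<\ell_2<\cdots$ be the degrees greater than $1$ that occur at
$+$ gates. For $i\ge1$, let $V_i$ be the span of the $\times$ gates of
degree $\ell_i$. Every gate of degree $\ell_i$ computes an element of
$V_i$. Each path from an input to a gate of degree $\ell_i$ contains a
gate of degree $\ell_{i-1}$, and no $+$ gate has degree strictly
between the two. So a $\times$ gate of degree $\ell_i$ unfolds into a
product of $\ell_i/\ell_{i-1}$ elements of $V_{i-1}$.

In a UPT circuit all parse trees at a given gate have the same shape,
since one can be exchanged for another inside a parse tree at the
output. List the shapes of the $\times$ gates in order of size, and let
$V_i$ be the span of the $\times$ gates of the $i$th shape. Every gate
of that shape computes an element of $V_i$. This is a product system
with all $k_i=2$.

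In both cases there are fewer than $s$ spaces after $V_0$, and $f$ lies
in the last space. Append $\F f$, viewing $f$ as a product with one
factor.
\end{proof}

\subsection{Jumps}

Let $V$ be spanned by homogeneous polynomials $g_1,\ldots,g_m$ of
degree $\ell$. For $0\le p\le\ell$, form the matrix
\[
A_p=\big(\partial_ug_\nu\big)_{u\in X^p,\ \nu\in[m]},
\]
and put $\rho_N(V,p)=\rank_N(A_p)$. This number does not depend on the
spanning set. Matrices of this kind go back to Nisan \cite{N91}. We
take their rank over $D_N$, where it is at most $m$ however large the
$\F$-span of the derivatives may be.

If $|u|<\ell$ then $\partial_ug=\sum_xx\,\partial_{ux}g$ for $g\in V$.
So the left row space of $A_{p-1}$ is contained in that of $A_p$.

\begin{definition}
A position $p\in[\ell]$ is an \emph{$N$-jump} of $V$ if
$\rho_N(V,p)>\rho_N(V,p-1)$.
\end{definition}

Thus $p$ is not an $N$-jump exactly when, for each $u\in X^p$, there
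are elements $\mu_v\in D_N$ such that
\begin{equation}\label{eq:nojump}
\partial_ug=\sum_{v\in X^{p-1}}\mu_v\,\partial_vg
\quad\text{in $D_N$, for all }g\in V.
\end{equation}

Fix a product system of length $d$ and width $m$. For $i\in[d]$ and
$1\le r\le\dim V_i$, let
\[
\pi_{i,r}(N)=\min\{p:\rho_N(V_i,p)\ge r\}.
\]
The minimum exists because $A_{\ell_i}$ is the coefficient matrix of a
spanning set of $V_i$.

\begin{lemma}\label{lem:move}
Every $N$-jump of $V_i$ equals $\pi_{i,r}(N)$ for some $r\le m$. Each
function $\pi_{i,r}$ is nonincreasing for $N\ge m$.
\end{lemma}

\begin{proof}
For a jump $p$, take $r=\rho_N(V_i,p)$. The second assertion follows
from Proposition~\ref{prop:monotone}.
\end{proof}

Each position $p\in[\ell_i]$ can be written uniquely as
\[
p=\ell_{\tau_i(1)}+\cdots+\ell_{\tau_i(j-1)}+q,
\qquad 1\le q\le\ell_{\tau_i(j)}.
\]
We say that $p$ lies in \emph{factor} $j$ at \emph{offset} $q$.

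\begin{lemma}\label{lem:descend}
If an $N$-jump $p$ of $V_i$ lies in factor $j$ at offset $q$, then $q$
is an $N$-jump of $V_{\tau_i(j)}$.
\end{lemma}

\begin{proof}
Suppose that $q$ is not a jump. Write a word of length $p$ as $u'u$
with $|u|=q$, and take the $\mu_v$ of \eqref{eq:nojump} for the word
$u$ and the space $V_{\tau_i(j)}$. Write a spanning product of $V_i$ as
$g=GLH$, where $L$ is its $j$th factor. Then $\partial_{u'}G$ is a
scalar, so in $D_N$ we have
\[
\partial_{u'u}g=(\partial_{u'}G)(\partial_uL)H
=\sum_v\mu_v(\partial_{u'}G)(\partial_vL)H
=\sum_v\mu_v\,\partial_{u'v}g.
\]
The $\mu_v$ do not depend on $g$. Hence $p$ is not a jump of $V_i$.
\end{proof}

\begin{lemma}\label{lem:few}
For each $i\in[d]$ there is a set $C_i\subseteq[k_i]$ of size at most
$m^2d$ such that, for all $N$, every $N$-jump of $V_i$ lies in a factor
from $C_i$.
\end{lemma}

\begin{proof}
Let $p_j=\ell_{\tau_i(1)}+\cdots+\ell_{\tau_i(j)}$ for $0\le j\le k_i$.
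Write the spanning products as $G_\nu H_\nu$, where $G_\nu$ consists of
the first $j$ factors. Column $\nu$ of $A_{p_j}$ is the coefficient
vector of $G_\nu$ multiplied by $H_\nu$. By
Theorem~\ref{thm:amitsur}, $H_\nu$ is invertible in $D_N$ unless one of
its factors lies in $I_N$, in which case it is zero. Therefore
\[
\rho_N(V_i,p_j)=\dim_\F\operatorname{span}
\{G_\nu:\text{no factor of $H_\nu$ lies in }I_N\}.
\]
These numbers depend on $N$ only through the spaces $V_{i'}\cap I_N$
with $i'<i$. Those spaces shrink as $N$ grows. Since $V_0\cap I_N=0$,
their total dimension is at most $m(d-1)$. So at most $md$ different
sequences $(\rho_N(V_i,p_j))_j$ occur. Each of them increases at no
more than $m$ values of $j$, and a jump in factor $j$ forces an
increase at $j$.
\end{proof}

\subsection{The black-box identity test}

It remains to solve a counting problem. We state the answer here and
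prove it in Section~\ref{sec:count}.

\begin{theorem}\label{thm:count}
There is an absolute constant $c_0$ with the following property. Let
$K\ge2$ and $1\le d\le K$. Let $a_0,\ldots,a_{R-1}$ be distinct strings
of length $d$ in which each coordinate takes at most $K$ values.
Suppose that for each $k\in[d]$ there is a coloring
$\chi_k:\{0,\ldots,R-1\}\to[K]$ with the following \emph{run property}:
\begin{quote}
if $t<t'<t''$ have the same color under $\chi_k$, and $a_t$ and
$a_{t''}$ agree on the coordinates $k',\ldots,k$ for some $k'\le k$,
then $a_{t'}$ agrees with them on those coordinates.
\end{quote}
Then $R\le K^{c_0}$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:regular} and~\ref{thm:upt}]
Take the product system of Lemma~\ref{lem:system}, and suppose that
$f\in I_M$ with $M\ge m$. For $m\le N\le M$, let $p(N)=\pi_{d,1}(N)$.
This is the least order of a derivative of $f$ outside $I_N$. It is
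positive, so it is an $N$-jump of $V_d$. If $N<M$, all derivatives of
order $p(N+1)-1$ lie in $I_{N+1}$. By
Proposition~\ref{prop:derivative}, all derivatives of order $p(N+1)$
lie in $I_N$. Hence
\[
p(m)>p(m+1)>\cdots>p(M).
\]

We associate a string of length $d$ with each $N$. Start at the pair
$(d,p(N))$. At a pair $(i,p)$ with $i\ge1$, where $p$ lies in factor
$j$ at offset $q$, write $j$ in coordinate $i$ and move to the pair
$(\tau_i(j),q)$. Stop on reaching $(0,1)$, and write $*$ in the unused
coordinates. The string determines $p(N)$, so the strings are
distinct. By Lemma~\ref{lem:descend}, at each pair $(i,p)$ visited, $p$
is an $N$-jump of $V_i$. By Lemma~\ref{lem:few}, coordinate $i$ takes
values in $C_i\cup\{*\}$.

Fix $k\in[d]$, and let $(i,p)$ be the first pair visited with $i\le k$.
If $i=0$, give $N$ the color $0$. Otherwise choose $r$ with
$p=\pi_{i,r}(N)$, and give $N$ the color $(i,r)$. This uses at most
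$md+1$ colors.

We check the run property. On the color $0$, coordinates $1,\ldots,k$
are all $*$. On the color $(i,r)$, they are functions of $p$, and $p$
is monotone in $N$ by Lemma~\ref{lem:move}. Given $k'\le k$, start with
the index $i$ and repeatedly replace any index $i'\ge k'$ by the
sequence $\tau_{i'}$. The resulting sequence cuts $[\ell_i]$ into
intervals. Two positions give the same coordinates $k',\ldots,k$
exactly when they lie in the same interval. The run property follows.

Theorem~\ref{thm:count}, with $K=m^2d+1$, now gives
$M-m+1\le(m^2d+1)^{c_0}$. Since $m,d\le s$, we get $M<s^c$ for an
absolute constant $c$. For $N\ge s^c$, some entry of $f(\Xi)$ is thus a
nonzero commutative polynomial of degree $\deg f$. It cannot vanish
everywhere on a field with more than $\deg f$ elements.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pit}]
Choose a set of $2^{s+1}$ elements in $\F$ or an extension field.
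Evaluate $f$ on matrices of dimension $\lceil s^c\rceil$ whose entries
are independent and uniform in this set. We have $\deg f\le2^s$. So if
$f\ne0$, the value is nonzero with probability at least $1/2$, by the
DeMillo--Lipton--Schwartz--Zippel lemma \cite{DL78,Sch80,Zip79}.
\end{proof}

\section{Counting strings with the run property}\label{sec:count}

In this section we prove Theorem~\ref{thm:count}. The argument is an
instance of the incompressibility method (see \cite{LV}), and uses no
algebra. After discarding fewer than half of the strings, we may assume
that $R=2^\lambda$. We must show that $\lambda=O(\log K)$. Fix
\[
\Lambda=40000,\qquad \gamma=3\cdot10^6,\qquad \delta=2^{-36},
\qquad \eta=5\log K+\gamma .
\]

Probabilities refer to a uniform index $t\in\{0,\ldots,R-1\}$. A
\emph{window} is a nonempty interval in $[d]$. We identify a set $W$ of
coordinates with the map $t\mapsto a_t|_W$. For $0\le\beta\le\lambda$,
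let $T_\beta(t)$ be the first $\beta$ of the $\lambda$ binary digits of
$t$. The fibers of $T_\beta$ are intervals, which we call
\emph{$\beta$-blocks}.

For maps $P,P'$ on the indices and a given index $t$, put
\[
h(P)=\lambda-\log|\{t':P(t')=P(t)\}|,\qquad
h(P'\mid P)=h(P,P')-h(P).
\]
These quantities depend on $t$; they are not averaged. We write
$P\preceq P'$ if $P$ is a function of $P'$, and then $h(P)\le h(P')$.
Also $h(T_\beta)=\beta$. So for $W\subseteq W'$ we have
\begin{equation}\label{eq:basic}
0\le h(W\mid T_\beta)\le h(W'\mid T_\beta),\qquad
h(W\mid T_\beta)\le h(W\mid T_{\beta+1})+1 .
\end{equation}
The other usual inequalities for entropy can fail at a particular $t$.
We control the ones we need by means of tests.

\subsection{Predictors and tests}

A \emph{predictor} for a pair $P\preceq P'$ assigns to each value of
$P$ a measure $q(\,\cdot\mid P)$ of total mass at most $1$ on the
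values of $P'$. Its \emph{saving} at $t$ is
\[
h(P'\mid P)+\log q\big(P'(t)\mid P(t)\big).
\]

\begin{lemma}\label{lem:kraft}
Suppose that
$P_1\preceq P_1'\preceq P_2\preceq P_2'\preceq\cdots\preceq P_\nu'$,
and fix a predictor for each pair $P_j\preceq P_j'$. The probability
that the total saving exceeds $x$ is at most $2^{-x}$.
\end{lemma}

\begin{proof}
Let $S_j$ be the $j$th saving. Conditional on $P_j$, the expectation of
$2^{S_j}$ is at most the total mass of the predictor, hence at most
$1$. The savings $S_1,\ldots,S_{j-1}$ are functions of $P_j$. By
induction, $2^{S_1+\cdots+S_\nu}$ has expectation at most $1$. Now
apply Markov's inequality.
\end{proof}

For a window $U$ and a coordinate $k\in U$, write $U^-=U\cap[k]$. Given
$t$, we say that $(U,k)$ is \emph{frozen at $\beta$} if the map $U^-$
is constant on the indices of color $\chi_k(t)$ in the $\beta$-block of
$t$.

A \emph{test} consists of a type from $1$ to $5$, a coordinate $k$, a
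color $p$,windows $Q\subseteq U\subseteq V$ with $k\in Q$, a window
$Q'\subseteq U$, and integers $0\le\beta\le\alpha\le\lambda$. The test
\emph{applies} to $t$ if $\chi_k(t)=p$ and the condition in the table
holds. Its \emph{excess} at $t$ is then the quantity shown.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l|l}
type & condition & excess & associated pair\\ \hline
1 & $(U,k)$ frozen at $\beta$
  & $h(U^-\cup Q\mid Q,T_\beta)$
  & $(Q,T_\beta)\preceq(U^-\cup Q,T_\beta)$\\
2 & $(U,k)$ frozen at $\beta$
  & $h(U^-\mid T_\beta)-h(U^-\mid T_\alpha)$
  & $T_\beta\preceq T_\alpha$\\
3 & $(U,k)$ not frozen at $\beta-1\ge0$
  & $h(V\mid U)-h(V\setminus U\mid Q',T_\beta)-2$
  & $U\preceq V$\\
4 & none
  & $h(Q\mid T_\alpha)-h(Q\mid T_\beta)$
  & $(Q,T_\beta)\preceq(Q,T_\alpha)$\\
5 & none
  & $h(V\mid Q,T_\beta)-h(V\mid Q)$
  & $(Q,T_\beta)\preceq(V,T_\beta)$
\end{tabular}
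\end{center}

\begin{lemma}\label{lem:tests}
For each test there is a predictor for the associated pair whose saving
is at least the excess at every $t$ to which the test applies.
\end{lemma}

\begin{proof}
Whenever a recipe below is undefined, we use the zero measure. For
types 1 and 2, let $t_0$ be the first index of color $p$ in the given
$\beta$-block. If $(U,k)$ is frozen at $\beta$, then $U^-(t_0)=U^-(t)$.

For type 1, predict with certainty that the coordinates in
$U^-\setminus Q$ are those of $a_{t_0}$. For type 2, use the
distribution of $T_\alpha$ conditional on the given value of $T_\beta$
and on $U^-=U^-(t_0)$. The saving is
\[
\alpha-\beta-h(T_\alpha\mid U^-,T_\beta)
=h(U^-\mid T_\beta)-h(U^-\mid T_\alpha).
\]

For type 3, the value of $U$ determines the set $S$ of indices of color
$p$ that agree with $a_t$ on $U^-$. Since $(U,k)$ is not frozen at
$\beta-1$, the $(\beta-1)$-block of $t$ contains an index of color $p$
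outside $S$. By the run property, this block contains $\min S$ or
$\max S$. So $T_\beta(t)$ belongs to a list of four values determined
by $U(t)$. For each value in the list, take the distribution of
$V\setminus U$ conditional on that value of $T_\beta$ and on the known
value of $Q'$. Predict by the average of these four measures.

For type 4, use the uniform distribution on the $\alpha-\beta$ new
binary digits. For type 5, use the distribution of $V$ conditional on
$Q$ alone.
\end{proof}

\subsection{A typical index}

Let $0\le b\le e\le\log K$ be integers. A test has \emph{precision}
$(e,b)$ if $|V|<2^{e+1}$ and each of its four windows has the form
$\{i+1,\ldots,j\}$ with $i$ and $j$ divisible by $2^{e-b}$. Divide the
types into three \emph{kinds}: $\{2\}$, $\{3\}$ and $\{1,4,5\}$.

A \emph{certificate} is a finite sequence of tests of one kind, all
with the same $k$ and $p$, together with precisions $(e_j,b_j)$ for
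them, such that
\[
V_{j+1}\subseteq Q_j,\qquad \alpha_{j+1}\le\beta_j,\qquad
e_{j+1}\le e_j .
\]
Here $V_j,Q_j,\alpha_j,\beta_j$ are the parameters of the $j$th
test. Read in reverse order, the associated pairs of a certificate
form a chain as in Lemma~\ref{lem:kraft}.

A \emph{split} of a window $W$ is a partition into a lower window $W_1$
and an upper window $W_2$. Its \emph{defect} is
$\sigma(W_1,W_2)=h(W)-\max\{h(W_1),h(W_2)\}$.

\begin{lemma}\label{lem:typical}
There is an index $t$ at which the following hold.
\begin{enumerate}
\item[(i)] $h(\{k\})\le\eta$ for every $k\in[d]$.
\item[(ii)] Every split has defect at most $\eta$.
\item[(iii)] If all tests of a certificate apply to $t$, then their
  total excess is at most
  \[
  3\log K+5+\delta\lambda+\sum_j(9b_j+96).
  \]
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (i) fails with probability at most $K^22^{-\eta}$.

For (ii), fix a split and two colors $p_1,p_2$. List in order the
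indices that have color $p_1$ under $\chi_{\max W_1}$ and color $p_2$
under $\chi_{\max W_2}$. In this list, each value of $W_1$ occupies
consecutive places, and so does each value of $W_2$. Hence, whenever a
new value of $W$ appears, either its $W_1$ part or its $W_2$ part is
new. So there are functions $g_1,g_2$ such that every listed index
satisfies $W(t)=g_i(W_i(t))$ for $i=1$ or $i=2$. For each $i$, the
probability that this equation holds and $h(W\mid W_i)>\eta$ is at most
$2^{-\eta}$. There are at most $K^3$ splits and $K^2$ pairs of colors,
so (ii) fails with probability at most $2K^52^{-\eta}$.

For (iii), we give a prefix-free code for certificates. Use
$2\lceil\log K\rceil$ bits for $k$ and $p$. Put
$e_0=\lfloor\log K\rfloor$ and $\beta_0=\lambda$. For the $j$th test,
write
\begin{itemize}
\item a continuation bit, and three bits for the type;
\item $e_{j-1}-e_j$ and $b_j$ in unary, with $e_{j-1}-e_j+b_j+2$ bits;
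\item the eight endpoints of the windows, with $b_j+2$ bits each (they
  are multiples of $2^{e_j-b_j}$ in $[k-2^{e_j+1},k+2^{e_j+1})$);
\item $\beta_{j-1}-\alpha_j$ and $\alpha_j-\beta_j$. An integer $x\ge0$
  takes at most $\delta x+37$ bits, if we write its quotient by $2^{36}$
  in unary and its remainder in binary.
\end{itemize}
End with a stop bit. The differences telescope, so the length $L$ of
the code word satisfies
$L\le3\log K+3+\delta\lambda+\sum_j(9b_j+96)$. By
Lemmas~\ref{lem:kraft} and~\ref{lem:tests}, the probability that the
certificate applies and has total excess more than $L+2$ is at most
$2^{-L-2}$. By Kraft's inequality, (iii) fails with probability at most
$1/4$.

The three failure probabilities sum to less than $1$.
\end{proof}

We fix such an index $t$ for the rest of the section.

\subsection{Shrinking a window}

For a window $J$, let $z(J)$ be the maximum of $h(J)+\gamma$ and of all
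the numbers $h(W)+100\,\sigma(W_1,W_2)$, where $(W_1,W_2)$ ranges over
the splits of windows $W\subseteq J$. Then $z$ is monotone under
inclusion, and by Lemma~\ref{lem:typical}(ii),
\[
\gamma\le z(J)-h(J)\le100\eta .
\]
A \emph{state} is a pair $(J,\alpha)$, where $J$ is a window and
$0\le\alpha\le\lambda$ is an integer. Its \emph{potential} is
\[
\Phi(J,\alpha)=2h(J)-z(J)-\Lambda\,h(J\mid T_\alpha).
\]
If $J'\subseteq J$, then monotonicity of $z$ and \eqref{eq:basic} give
\begin{equation}\label{eq:drop}
\Phi(J,\alpha)-\Phi(J',\alpha)\le2\big(h(J)-h(J')\big).
\end{equation}

The next lemma is the main step. It says that we can always shrink the
window, and that any loss of potential is paid for either by the
decrease in length or by a test with large excess.

\begin{lemma}\label{lem:step}
Suppose $\Phi(J,\alpha)>3000\eta$. Then there is a state $(J',\alpha')$
with $J'\subsetneq J$ and $\alpha'\le\alpha$ for which one of the
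following holds.
\begin{enumerate}
\item[(a)] $\Phi(J,\alpha)-\Phi(J',\alpha')\le\gamma\log(|J|/|J'|)$.
\item[(b)] There is a real $r\ge1200$ with
  $\Phi(J,\alpha)-\Phi(J',\alpha')\le2\Lambda^2r$ and the following
  property. For every $k\in J'$, some test with coordinate $k$ applies
  to $t$ and has excess more than $r$. Its parameters satisfy $Q=J'$,
  $V\subseteq J$ and $\beta\ge\alpha'$, and its last parameter is
  $\alpha$. It has precision $(e,b)$, where $e=\lfloor\log|J|\rfloor$
  and $b\le r/36$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=z(J)$ and $\varphi=h(J\mid T_\alpha)$. Define the \emph{depth}
of a window $W\subseteq J$ to be $\dep W=z-h(W)$, and let $x=\dep J$.
Then $x\le100\eta$, and all windows in $J$ have depth at least $x$. By
the definition of $z$, every split of a window $W\subseteq J$ satisfies
\begin{equation}\label{eq:ultra}
\min\{\dep W_1,\dep W_2\}\le1.01\dep W .
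\end{equation}
Also
\begin{equation}\label{eq:large}
z\ge h(J)\ge\Phi(J,\alpha)+\varphi>3000\eta+\varphi .
\end{equation}
By Lemma~\ref{lem:typical}(i), single coordinates therefore have depth
more than $2999\eta$. In particular $|J|\ge2$.

\medskip\noindent\emph{Step 1: finding a split with large defect.}
Suppose $x<2\gamma$. Split $J$ as evenly as possible. By
\eqref{eq:ultra}, one part $J'$ has $h(J)-h(J')\le0.02\gamma$. Since
$|J'|\le\frac23|J|$, inequality \eqref{eq:drop} gives (a) for
$(J',\alpha)$. From now on assume $x\ge2\gamma$.

Let $E_1$ be the shortest final interval of $J$ of depth at most $2x$.
It splits into a single coordinate and a shorter final interval, both
of depth more than $2x$. So $\dep E_1>1.9x$ by \eqref{eq:ultra}. Hence
$E_1\ne J$, and \eqref{eq:ultra} gives $\dep(J\setminus E_1)\le1.01x$.
In the same way, let $E_0$ be the shortest initial interval of
$J\setminus E_1$ of depth at most $2x$. Then
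$J_1=J\setminus(E_0\cup E_1)$ is a window of depth at most $1.03x$.

If $z(J_1)\le z-x/2$, then
$\Phi(J_1,\alpha)\ge\Phi(J,\alpha)-0.06x+x/2$, and (a) holds. Assume
otherwise. Since $h(J_1)+\gamma\le z-x/2$, some window $W\subseteq J_1$
has a split with $h(W)+100\,\sigma(W_1,W_2)>z-x/2$. Put $y=\dep W$, so
that $y\ge x$. Then
\begin{equation}\label{eq:defect}
\sigma(W_1,W_2)>y/200 .
\end{equation}
Lemma~\ref{lem:typical}(ii) gives $y<200\eta$. Set
\[
r=y/5000,\qquad e=\lfloor\log|J|\rfloor,\qquad
b=\min\{e,\lfloor r/36\rfloor\}.
\]
Note that $r\ge1200$ and $\Lambda r=8y$.

\medskip\noindent\emph{Step 2: cutting $J$ into pieces.}
Cut $J$ after each multiple of $2^{e-b}$, and call the parts
\emph{cells}. Suppose some cell $J'$ has depth at most $4y$. It is not
a single coordinate, so $b=\lfloor r/36\rfloor\ge r/72$. Moreover
$|J'|\le2^{-b}|J|$. By \eqref{eq:drop}, passing to $(J',\alpha)$ loses
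at most $8y=\Lambda r\le72\Lambda b\le\gamma b$, and (a) holds. So
assume that all cells have depth more than $4y$.

Scan the cells of full length $2^{e-b}$ in increasing order. As soon as
the cells collected have a union of depth at most $4y$, call this union
a \emph{piece} and start collecting again. This partitions $J$ into
consecutive \emph{segments}. They are the pieces, possibly a short cell
at the beginning, and possibly two more segments at the end, namely the
union of the leftover full cells and a short cell.

By \eqref{eq:ultra}, each segment has depth at least $4y/1.01$. Using
\eqref{eq:ultra} repeatedly, we see that
\begin{equation}\label{eq:five}
\text{a union of at most five consecutive segments has depth more than
$3y$.}
\end{equation}
The windows $E_0$ and $E_1$ have depth at most $2y$, so each meets at
least six segments. It follows that the segments meeting $W$, and the
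two segments after them, are all pieces.

If some piece $Q$ has $h(Q\mid T_\alpha)\le\varphi-r$, then
$\Phi(Q,\alpha)\ge\Phi(J,\alpha)-8y+\Lambda r$, and (a) holds. So
assume that
\begin{equation}\label{eq:fine}
h(Q\mid T_\alpha)>\varphi-r\quad\text{for every piece }Q.
\end{equation}

\medskip\noindent\emph{Step 3: choosing $\alpha'$.}
Let $J^\circ$ be the union of the pieces. Let $\alpha'$ be the largest
integer in $[0,\alpha]$ with
\[
h(J^\circ\mid T_{\alpha'})\ge\varphi+8y .
\]
It exists, because $h(J^\circ\mid T_0)\ge z-4y\ge\varphi+8y$ by
\eqref{eq:large}. By \eqref{eq:basic}, we have $\alpha'<\alpha$ and
$h(J^\circ\mid T_{\alpha'})\le\varphi+8y+1$. So for every piece $Q$,
\[
\Phi(J,\alpha)-\Phi(Q,\alpha')\le8y+\Lambda(8y+1)\le2\Lambda^2r .
\]

Let $k$ be a coordinate in a piece $Q$. Consider the tests with this
$k$, $Q$ and $\alpha$ in which $U$ and $V$ are unions of consecutive
pieces, $Q'$ is a piece, and $\alpha'\le\beta\le\alpha$. They all have
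precision $(e,b)$. Call $k$ \emph{quiet} if each of these tests that
applies to $t$ has excess at most $r$. If some piece $Q$ contains no
quiet coordinate, then (b) holds with $J'=Q$. We assume that every
piece contains a quiet coordinate, and derive a contradiction.

\medskip\noindent\emph{Step 4: bounding the defect.}
Number the segments in order, and write $S_{i,j}$ for the union of
segments $i,\ldots,j$.

\begin{claim}\label{claim:key}
If $i\le l\le j$ and segments $i,\ldots,j+1$ are pieces, then
\[
h(S_{i,j})\le\max\{h(S_{i,l}),h(S_{l,j+1})\}+5r .
\]
\end{claim}

\noindent\textit{Proof of Claim.} We may assume $i<l<j$. Put
\[
A=S_{i,l},\qquad Q=S_{l,l},\qquad B=S_{l+1,j},\qquad A'=S_{l,j+1}.
\]
Choose quiet coordinates $k$ in $Q$ and $k'$ in piece $j+1$. Let
$Y=A'\cap[k']$, so that $Q\cup B\subseteq Y$. Whenever $(A',k')$ is
frozen at some $\beta\in[\alpha',\alpha]$, the type 2 test at $k'$
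gives
\begin{equation}\label{eq:frozen}
h(Y\mid T_\beta)\le h(Y\mid T_\alpha)+r\le\varphi+r .
\end{equation}

The pair $(A',k')$ is not frozen at $\alpha'$. For if it were, then
\eqref{eq:frozen} and the type 5 test at $k$ with $V=J^\circ$ would
give
\[
\varphi+8y\le h(J^\circ\mid T_{\alpha'})
=h(Q\mid T_{\alpha'})+h(J^\circ\mid Q,T_{\alpha'})
\le(\varphi+r)+(4y+r),
\]
which is false. Here we used $h(J^\circ\mid Q)\le\dep Q\le4y$.

Let $\beta$ be the least integer in $[\alpha',\alpha]$ at which both
$(A,k)$ and $(A',k')$ are frozen. If there is none, let $\beta=\alpha$.
Then $\beta>\alpha'$, and one of the two pairs is not frozen at
$\beta-1$. We show that
\begin{equation}\label{eq:small}
h(A\setminus Q\mid Q,T_\beta)\le r
\qquad\text{and}\qquad h(B\mid Q,T_\beta)\le3r .
\end{equation}
If $\beta=\alpha$, both quantities are at most
$\varphi-h(Q\mid T_\alpha)$, and \eqref{eq:fine} applies. If
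$\beta<\alpha$, both pairs are frozen at $\beta$. The first inequality
is then the type 1 test at $k$ with $U=A$. For the second, the type 4
test at $k$ and \eqref{eq:fine} give
$h(Q\mid T_\beta)\ge\varphi-2r$. Together with \eqref{eq:frozen}, this
gives
\[
h(B\mid Q,T_\beta)\le h(Y\mid T_\beta)-h(Q\mid T_\beta)\le3r .
\]

If $(A,k)$ is not frozen at $\beta-1$, use the type 3 test at $k$ with
$U=A$, $V=A\cup B$ and $Q'=Q$. By \eqref{eq:small},
\[
h(S_{i,j})-h(A)\le3r+2+r\le5r .
\]
If $(A',k')$ is not frozen at $\beta-1$, use the type 3 test at $k'$
with $U=A'$, $V=A\cup A'$ and $Q'=Q$. Here $V\setminus U=A\setminus Q$,
so
\[
h(S_{i,j})-h(A')\le h(A\cup A')-h(A')\le r+2+r\le5r .
\]
The claim follows.

\medskip

Put $g(i,j)=\max\{h(S_{i,j}),z-3y\}$. Claim~\ref{claim:key} also holds
with $g$ in place of $h$. By \eqref{eq:five}, $g$ takes its least
value $z-3y$ on every union of at most three segments. For $i<j$, the
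claim with $l=j-1$ and with $l=i+1$ therefore gives
\begin{align}
g(i,j)&\le g(i,j-1)+5r,\label{eq:top}\\
g(i,j)&\le g(i+1,j+1)+5r\le g(i+1,j)+10r.\label{eq:bottom}
\end{align}
The first holds if segments $i,\ldots,j+1$ are pieces, and the second
if segments $i,\ldots,j+2$ are pieces.

Now let $i$, $l$ and $j$ be the segments containing $\min W$,
$\max W_1$ and $\max W$, respectively. By Step 2, segments
$i,\ldots,j+2$ are pieces. If $l\ge i+2$, then
$S_{i+1,l-1}\subseteq W_1$. Applying \eqref{eq:top} and then
\eqref{eq:bottom} gives
\[
g(i,l)\le\max\{h(W_1),z-3y\}+15r .
\]
If $j\ge l+2$, then $S_{l+1,j-1}\subseteq W_2$. Applying \eqref{eq:top}
twice and then \eqref{eq:bottom} gives
\[
g(l,j+1)\le\max\{h(W_2),z-3y\}+20r .
\]
In the remaining cases the left sides equal $z-3y$, so both
inequalities always hold. One more use of Claim~\ref{claim:key} yields
\[
h(W)\le g(i,j)\le\max\{h(W_1),h(W_2),z-3y\}+25r .
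\]
But $25r=y/200$ and $h(W)=z-y$. So $\sigma(W_1,W_2)\le y/200$, which
contradicts \eqref{eq:defect}.
\end{proof}

\subsection{The bound on the number of strings}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Start at the state $([d],\lambda)$. The strings are distinct, so
$h([d])=\lambda$. Also $h([d]\mid T_\lambda)=0$. The initial potential
is therefore at least $\lambda-100\eta$. Apply Lemma~\ref{lem:step} as
long as the potential exceeds $3000\eta$. The window shrinks each time,
so the process ends.

The steps of form (a) lose at most $\gamma\log K$ in total. Let $G$ be
the sum of the numbers $r$ over the steps of form (b). Then
\begin{equation}\label{eq:total}
\lambda\le3100\eta+\gamma\log K+2\Lambda^2G .
\end{equation}

Choose a coordinate $k$ in the final window. It lies in all the earlier
windows. So each step of form (b) supplies a test with coordinate $k$
and color $\chi_k(t)$ that applies to $t$ and has excess more than the
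$r$ of that step. For one of the three kinds, the steps whose tests are
of that kind have numbers $r_j$ with sum $G'\ge G/3$.

Those tests form a certificate, because the windows of successive
states are nested and their second components do not increase. We have
$9b_j+96\le r_j/2$, since $b_j\le r_j/36$ and $r_j\ge1200$.
Lemma~\ref{lem:typical}(iii) now gives
\[
G'\le3\log K+5+\delta\lambda+G'/2 .
\]
Hence $G\le6(3\log K+5+\delta\lambda)$. Since
$12\Lambda^2\delta<1/2$, substituting in \eqref{eq:total} gives
$\lambda\le\lambda/2+O(\log K)$. Thus $\lambda=O(\log K)$, with an
absolute implied constant.
\end{proof}

\section{Conclusion}

Matrices of polynomial dimension detect every nonzero $+$-regular
circuit and every nonzero UPT circuit, whatever its depth. Whether the
same is true for all noncommutative circuits remains open, even for
homogeneous ones. Our argument stops at Lemma~\ref{lem:descend}, which
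needs the products in a sum to be cut into factors at the same
positions. When two products are cut differently, a jump can arise from
the way their factors overlap, and the number of possible overlaps can
be exponential.

It would also be good to determine the right dimension for the two
classes treated here. The standard polynomial of degree $2N$ vanishes
on $\Mat_N(\F)$ and has a UPT circuit of size $2^{O(N)}$. So dimension
$\Omega(\log s)$ is necessary in Theorem~\ref{thm:upt}, and we know no
stronger lower bound.

\begin{thebibliography}{99}

\bibitem{Ami55} S.~A. Amitsur. The $T$-ideals of the free ring.
\emph{J. London Math. Soc.} 30, 1955.

\bibitem{AL} S.~A. Amitsur and J.~Levitzki. Minimal identities for
algebras. \emph{Proc. Amer. Math. Soc.} 1, 1950.

\bibitem{AJMR} V.~Arvind, P.~S. Joglekar, P.~Mukhopadhyay and S.~Raja.
Identity testing for $+$-regular noncommutative arithmetic circuits.
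arXiv preprint, November 2016. See also: Randomized polynomial-time
identity testing for noncommutative circuits. \emph{Theory of
Computing} 15, 2019.

\bibitem{AMR16} V.~Arvind, P.~Mukhopadhyay and S.~Raja. Randomized
polynomial time identity testing for noncommutative circuits.
arXiv:1606.00596, 2016.

\bibitem{BK12} A.~Belov and M.~Kharitonov. Subexponential estimations
in Shirshov's height theorem. arXiv:1101.4909, 2011.

\bibitem{BR24} G.~V.~Sumukha Bharadwaj and S.~Raja. Randomized
black-box PIT for small depth $+$-regular non-commutative circuits.
arXiv:2411.06569, 2024.

\bibitem{BW05} A.~Bogdanov and H.~Wee. More on noncommutative
polynomial identity testing. In \emph{Proc. 20th IEEE Conference on
Computational Complexity}, 2005.

\bibitem{DL78} R.~A. DeMillo and R.~J. Lipton. A probabilistic remark
on algebraic program testing. \emph{Inform. Process. Lett.} 7, 1978.

\bibitem{DM17} H.~Derksen and V.~Makam. Polynomial degree bounds for
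matrix semi-invariants. \emph{Adv. Math.} 310, 2017.

\bibitem{IQS17} G.~Ivanyos, Y.~Qiao and K.~V. Subrahmanyam.
Non-commutative Edmonds' problem and matrix semi-invariants.
\emph{Comput. Complexity} 26, 2017.

\bibitem{LMP} G.~Lagarde, G.~Malod and S.~Perifel. Non-commutative
computations: lower bounds and polynomial identity testing.
\emph{Chicago J. Theoret. Comput. Sci.}, 2019.

\bibitem{LS26} F.~Lakhani and N.~Saxena. Matrix identities are hard:
Fast blackbox PIT for noncommutative exponential-size constant-depth
homogeneous circuits. ECCC Report TR26-173, 2026.

\bibitem{LV} M.~Li and P.~Vit\'anyi. \emph{An Introduction to
Kolmogorov Complexity and Its Applications}. Springer, third edition,
2008.

\bibitem{Lu26} Z.~Lu. Explicit matrix hitting points for noncommutative
algebraic branching programs. arXiv:2610.37677, 2026.

\bibitem{N91} N.~Nisan. Lower bounds for non-commutative computation.
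In \emph{Proc. 23rd ACM Symposium on Theory of Computing}, 1991.

\bibitem{OAI26} OpenAI. One rational matrix hitting point for
noncommutative formulas. Preprint, \url{github.com/openai/math},
September 2026.

\bibitem{RS05} R.~Raz and A.~Shpilka. Deterministic polynomial identity
testing in non-commutative models. \emph{Comput. Complexity} 14, 2005.

\bibitem{Row80} L.~H. Rowen. \emph{Polynomial Identities in Ring
Theory}. Academic Press, 1980.

\bibitem{ST17} R.~Saptharishi and A.~Tengse. Quasi-polynomial hitting
sets for circuits with restricted parse trees. arXiv:1709.03068, 2017.

\bibitem{Sch80} J.~T. Schwartz. Fast probabilistic algorithms for
verification of polynomial identities. \emph{J. ACM} 27, 1980.

\bibitem{Zip79} R.~Zippel. Probabilistic algorithms for sparse
polynomials. In \emph{Proc. EUROSAM}, 1979.

\end{thebibliography}

\end{document}
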